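\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\capp}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\interior}{int}
\newcommand{\cp}{\capp_p}
\newcommand{\cpvar}{\widetilde{\capp}_p}
\newcommand{\Np}{N^{1,p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\setm}{\setminus}
\newcommand{\R}{\mathbf{R}}

\begin{document}

\title{A short proof of the outer regularity of the\\
variational capacity in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small
{\bf Abstract}.
A theorem of Bj\"orn and Bj\"orn, completed for $p=1$ by Lahti, says that
the variational capacity $\cp(\,\cdot\,,E)$ is outer on subsets of the
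interior of $E$ whenever Newtonian functions are quasicontinuous.
We prove it in a few lines, for all $1\le p<\infty$ at once, by perturbing an
admissible function in one fixed direction. No exhaustion of $E$ is needed.
We also give a short proof of the Choquet property for $p>1$, and determine
exactly when outer regularity holds for sets meeting the boundary of $E$.
}

\bigskip
\noindent{\small \emph{Key words and phrases}:
Choquet capacity, metric space, Newtonian space, outer capacity,
quasicontinuous, upper gradient, variational capacity.}

\section{Introduction}

On weighted $\R^n$, as in Heinonen--Kilpel\"ainen--Martio~\cite{HeKiMa},
the formula
\begin{equation} \label{eq-outer}
  \cp(A,E)=\inf_{\substack{G \text{ open}\\ A\subset G\subset E}} \cp(G,E)
\end{equation}
is part of the definition of the variational capacity.
On a metric space one instead minimizes the energy directly among Newtonian
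functions which are $1$ on $A$ and $0$ outside $E$, and \eqref{eq-outer}
has to be proved.
This is the central result of Bj\"orn--Bj\"orn~\cite[Theorem~4.1]{BBcap}.
Assuming that Newtonian functions are quasicontinuous, they obtained
\eqref{eq-outer} for all $A\subset\interior E$ when $p>1$, and for
$\dist(A,X\setm E)>0$ when $p=1$.
They used it to show that, for $p>1$, $\cp$ is a Choquet capacity and agrees
with the capacity of \cite{HeKiMa}.
The extra restriction for $p=1$ was removed by Lahti~\cite[Section~4]{Lahti},
who worked in complete doubling spaces with a Poincar\'e inequality.
Unbounded open $E$ are treated in Bj\"orn--Bj\"orn~\cite{BBunbdd}.

The proofs in \cite{BBcap} and \cite{Lahti}, as well as ours, start from the
argument for the Sobolev capacity in
Bj\"orn--Bj\"orn--Shanmugalingam~\cite[Corollary~1.3]{BBS5}:
to an admissible function one adds a small correction, which is large on the
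exceptional set provided by quasicontinuity.
For $\cp$ the correction must also vanish outside $E$, and the cost of cutting
it off blows up as $A$ approaches $X\setm E$.
In \cite{BBcap} the set $A$ is therefore exhausted by sets at positive
distance from $X\setm E$. Their neighbourhoods are combined by an induction
based on strong subadditivity, and the passage to the limit uses weak
compactness in $L^p$, convex combinations and quasieverywhere convergence.
Lahti's proof, the simplest one known to us, avoids these tools.
It exhausts $\interior E$, takes a cut-off function and a correction at each
stage, makes the correction small in terms of both the Lipschitz constant of
the cut-off and the permitted error, and then glues the pieces together.

In Section~\ref{sect-outer} we dispense with the exhaustion, the sequence of
cut-offs and the matching of constants.
If the correction is \emph{unbounded}, then the factor which makes it vanish
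outside $E$ need not be $1$ near $A$. It only has to be positive there, so the
truncated distance to $X\setm E$ will do.
For an admissible $u$ this gives a single function $\varphi$ such that
\[
   (1+\eps)u+\eps\varphi\ge1 \quad\text{in a neighbourhood of $A$,
   for every } \eps>0.
\]
Since $\varphi$ does not depend on $\eps$, the size of its energy is
irrelevant, and \eqref{eq-outer} follows by letting $\eps\to0$.
Summing test functions of small open sets into an unbounded function is a
familiar device from the Perron method, see
Bj\"orn--Bj\"orn--Shanmugalingam~\cite{BBSperron} and
Bj\"orn--Bj\"orn--Sj\"odin~\cite[Lemma~4.5]{BBSj}.
Our contribution is to combine it with the distance function.

In Section~\ref{sect-Choquet} we recover the Choquet property, again without
using any result from \cite{BBcap}.
In Section~\ref{sect-rel} the same perturbation is applied to arbitrary
$A\subset E$ and relatively open $G$. This removes two hypotheses from
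Proposition~6.5 in \cite{BBcap}.
These two sections are not needed for the proof of \eqref{eq-outer}.

\section{Notation and preliminaries}
\label{sect-prelim}

Let $1\le p<\infty$, let $X$ be a metric space, and let $\mu$ be the completion
of a Borel measure on $X$ which is positive and finite on open balls.
Such a space is separable. We fix a bounded set $E\subset X$, which need be
neither open nor measurable, and write $\|\cdot\|_p$ for the norm in $L^p(X)$.
We let $\inf\varnothing=\infty$, so that also $\dist(x,\varnothing)=\infty$.

All curves are nonconstant, compact and rectifiable.
A statement is true for \emph{$p$-almost every curve} if there is a Borel
function $0\le\rho\in L^p(X)$ such that it is true for all $\ga$ with
$\int_\ga\rho\,ds<\infty$.

\begin{deff}
A Borel function $g:X\to[0,\infty]$ is an \emph{upper gradient} of
$u:X\to[-\infty,\infty]$ if
\begin{equation} \label{eq-ug}
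   |u(x)-u(y)|\le\int_\ga g\,ds
\end{equation}
for each curve $\ga$, with end points $x$ and $y$. The left-hand side is read
as $\infty$ unless both values are finite.
A measurable $g\ge0$ satisfying \eqref{eq-ug} for $p$-almost every curve is a
\emph{$p$-weak upper gradient} of $u$.
\end{deff}

The \emph{Newtonian space} $\Np(X)$ of Shanmugalingam~\cite{Sh} consists of the
everywhere defined $u\in L^p(X)$ with a $p$-weak upper gradient in $L^p(X)$.
Among these gradients there is an a.e.\ smallest one, $g_u$, which may be taken
real-valued. We put
\[
  \|u\|=(\|u\|_p^p+\|g_u\|_p^p)^{1/p}
  \quad\text{and}\quad
  \Np_0(E)=\{u\in\Np(X): u=0 \text{ on } X\setm E\}.
\]
We use the following elementary rules, which hold on every $X$ as above and
can be found in Chapters~1 and~2 of Bj\"orn--Bj\"orn~\cite{BBbook}.
\begin{itemize}
\item
The infimum of $\|g\|_p$ over all upper gradients $g$ of $u$ is $\|g_u\|_p$.
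\item
Truncation does not increase $g_u$, and $g_{au+bv}\le ag_u+bg_v$ a.e.\
for nonnegative $u,v\in\Np(X)$ and $a,b>0$.
\item
(Leibniz rule) If $u$ and $v$ are bounded and measurable, with $p$-weak upper
gradients $g,h\in L^p_{\rm loc}(X)$ respectively, then $|u|h+|v|g$ is a
$p$-weak upper gradient of $uv$.
\item
Countably many statements, each true for $p$-almost every curve, are
simultaneously true for $p$-almost every curve.
\end{itemize}

\begin{deff}
A function $u\in\Np_0(E)$ is \emph{admissible} for $A\subset E$ if $u\ge1$
on~$A$. The \emph{variational capacity} of $A$ and the \emph{Sobolev capacity}
of $V\subset X$ are
\begin{align*}
  \cp(A,E)&=\inf\{\|g_u\|_p^p : u \text{ is admissible for } A\},\\
  C_p(V)&=\inf\{\|v\|^p : v\in\Np(X) \text{ and } v\ge1 \text{ on } V\}.
\end{align*}
\end{deff}

Both capacities are monotone. By truncation, both infima may be restricted to
functions with values in $[0,1]$.

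We call $u$ \emph{quasicontinuous} if there are open sets $V$ with arbitrarily
small $C_p(V)$ for which $u|_{X\setm V}$ is finite and continuous.
Every $u\in\Np(X)$ has this property if $X$ is complete, $\mu$ is doubling and
a $(1,p)$-Poincar\'e inequality holds, by \cite{BBS5}, and more generally if
$X$ is locally complete, by Eriksson-Bique--Poggi-Corradini~\cite{EBPC}.
These results show when the hypothesis of our theorems is satisfied.
They play no role in the proofs.

\section{Outer capacity}
\label{sect-outer}

The following statement contains Theorem~4.1 in \cite{BBcap} and its extension
to $p=1$ in \cite{Lahti}.

\begin{thm} \label{thm-outer}
Let $1\le p<\infty$ and suppose that every function in $\Np(X)$ is
quasicontinuous. Then for each $A\subset\interior E$,
\[
  \cp(A,E)=\inf_{\substack{G \text{ \rm open}\\ A\subset G\subset E}} \cp(G,E).
\]
\end{thm}

Apart from the rules in Section~\ref{sect-prelim}, we only need to be able to
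sum a series in $\Np(X)$ pointwise. This is a standard form of the
completeness of $\Np(X)$, and we include the proof.

\begin{lem} \label{lem-sum}
If $f_j\in\Np(X)$ take values in\/ $[0,\infty)$ and\/
$\sum_{j=1}^\infty\|f_j\|<\infty$, then the pointwise sum
$f=\sum_{j=1}^\infty f_j$ belongs to $\Np(X)$.
\end{lem}

\begin{proof}
Take upper gradients $g_j$ of $f_j$ with $\sum_j\|g_j\|_p<\infty$ and let
$g=\sum_j g_j$. Then $f,g\in L^p(X)$, so on $p$-almost every curve $\ga$ we
have $\int_\ga g\,ds<\infty$ and $f\not\equiv\infty$.
Summing over $j$ gives $f(x)\le f(y)+\int_\ga g\,ds$ for all $x$ and $y$
on~$\ga$. Hence $f$ is finite on such a curve and satisfies \eqref{eq-ug} there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-outer}]
By monotonicity, only ``$\ge$'' needs a proof, and only when $\cp(A,E)<\infty$.
Let $u$ be admissible for $A$, with $0\le u\le1$.
Quasicontinuity gives open sets $V_j$ and functions $v_j\in\Np(X)$ such that
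$u|_{X\setm V_j}$ is continuous, $\chi_{V_j}\le v_j\le1$ and $\|v_j\|<2^{-j}$.
Put
\[
   \eta=\min\{1,\dist(\,\cdot\,,X\setm E)\}
   \quad\text{and}\quad
   \varphi=\sum_{j=1}^\infty j\eta v_j.
\]
As $\eta$ is $1$-Lipschitz, the Leibniz rule gives $\|\eta v_j\|\le3\|v_j\|$.
Thus $\varphi\in\Np_0(E)$, by Lemma~\ref{lem-sum}.

For $\eps>0$, let $w=(1+\eps)u+\eps\varphi\in\Np_0(E)$ and
$G=\interior\{w\ge1\}\subset E$. We claim that $A\subset G$.
Given $x\in A$, we have $\eta(x)>0$ and can choose $j$ with $\eps j\eta(x)>1$.
The set
\begin{equation} \label{eq-F}
   F=\{y\in X\setm V_j : (1+\eps)u(y)\le1\}
\end{equation}
is closed and does not contain $x$, so $U=\{\eps j\eta>1\}\setm F$ is an open
neighbourhood of~$x$. On $U\cap V_j$ we have $w\ge\eps j\eta>1$, and on
$U\setm V_j$ we have $w\ge(1+\eps)u>1$. This proves the claim.

Since $w$ is admissible for $G$,
\begin{equation} \label{eq-final}
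   \cp(G,E)^{1/p}\le(1+\eps)\|g_u\|_p+\eps\|g_\varphi\|_p .
\end{equation}
Now let $\eps\to0$ and take the infimum over $u$.
\end{proof}

\section{Choquet capacity}
\label{sect-Choquet}

Continuity along increasing sequences, which is Theorem~3.4\,(vi) in
\cite{BBcap}, was not used above, but it is part of the Choquet property.
It too can be proved without weak compactness or quasieverywhere convergence.
We make only the gradients converge, by the classical uniform convexity
argument used for the modulus of curve families in Ziemer~\cite{Ziemer},
and take a supremum of the functions themselves.

\begin{prop} \label{prop-incr}
If $p>1$ and $A_1\subset A_2\subset\dots\subset E$ have union $A$, then
\[
   \cp(A,E)=\lim_{j\to\infty}\cp(A_j,E).
\]
\end{prop}

\begin{proof}
The numbers $a_j=\cp(A_j,E)^{1/p}$ increase to some $a\le\cp(A,E)^{1/p}$,
and we may suppose that $a<\infty$. Choose $u_j$ admissible for $A_j$, with
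$0\le u_j\le1$, so that $g_j=g_{u_j}$ satisfies $\|g_j\|_p\to a$.
For $k\ge j$ the function $\frac12(u_j+u_k)$ is admissible for $A_j$, whence
$\|\frac12(g_j+g_k)\|_p\ge a_j$.
As $L^p(X)$ is uniformly convex, $\{g_j\}_{j=1}^\infty$ is a Cauchy sequence.
Passing to a subsequence, we may assume that $\sum_j\|g_{j+1}-g_j\|_p<\infty$.

The function
\[
   h_k=g_k+\sum_{j=k}^\infty|g_{j+1}-g_j|
\]
dominates $g_j$ for all $j\ge k$. It is thus a $p$-weak upper gradient of each
$u_j$, $j\ge k$, and therefore also of $f_k=\sup_{j\ge k}u_j$, because
$|f_k(x)-f_k(y)|\le\sup_{j\ge k}|u_j(x)-u_j(y)|$.
Since $\chi_A\le f_k\le\chi_E$ and $E$ is bounded, $f_k$ is admissible for $A$.
Hence $\cp(A,E)^{1/p}\le\|h_k\|_p\to a$ as $k\to\infty$.
\end{proof}

A \emph{Choquet capacity} on a metric space $Y$ is a monotone function $c$ from
the subsets of $Y$ to $[0,\infty]$ which is continuous along increasing
sequences of arbitrary sets and along decreasing sequences of compact sets.
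Choquet's theorem says that if $Y$ is locally compact and separable, then
$c(A)=\sup\{c(K):K\subset A \text{ is compact}\}$ for all Suslin sets
$A\subset Y$, and in particular for all Borel sets,
see Aikawa--Ess\'en~\cite[Part~2, Section~10]{AE}.
Theorems~4.8 and~4.9 in \cite{BBcap} now follow in the usual way.

\begin{thm} \label{thm-Choquet}
Suppose that every function in $\Np(X)$ is quasicontinuous.
\begin{enumerate}
\item[\rm(a)]
If $K_1\supset K_2\supset\cdots$ are compact subsets of\/ $\interior E$ with
intersection $K$, then\/ $\cp(K_j,E)\to\cp(K,E)$.
\item[\rm(b)]
If $p>1$, then\/ $\cp(\,\cdot\,,E)$ is a Choquet capacity on\/ $\interior E$.
\item[\rm(c)]
If $p>1$ and $X$ is locally compact, then each Suslin set
$A\subset\interior E$ satisfies
\[
  \sup_{\substack{K \text{ \rm compact}\\ K\subset A}}\cp(K,E)=\cp(A,E)
  =\inf_{\substack{G \text{ \rm open}\\ A\subset G\subset E}}\cp(G,E).
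\]
\end{enumerate}
\end{thm}

\begin{proof}
By compactness, an open set $G$ with $K\subset G\subset E$ contains some $K_j$.
Thus $\cp(K,E)\le\lim_{j\to\infty}\cp(K_j,E)\le\cp(G,E)$, and
Theorem~\ref{thm-outer} gives~(a).
Part~(b) is (a) together with Proposition~\ref{prop-incr}.
For (c), apply Choquet's theorem with $Y=\interior E$, and
Theorem~\ref{thm-outer}.
\end{proof}

\section{Relatively open neighbourhoods}
\label{sect-rel}

For arbitrary $A\subset E$, Bj\"orn--Bj\"orn~\cite{BBcap} compared $\cp(A,E)$
with
\[
  \cpvar(A,E)
  =\inf_{\substack{G \text{ relatively open in } E\\ A\subset G\subset E}}
     \cp(G,E).
\]
Their Example~4.3 shows that the two can differ. Their Proposition~6.5 says
that $\cpvar(A,E)$ is either $\cp(A,E)$ or $\infty$, provided that Newtonian
functions are quasicontinuous, $p>1$, and $X$ has the so-called zero $p$-weak
upper gradient property.
A different choice of $\eta$ in the proof of Theorem~\ref{thm-outer} shows that
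the last two assumptions are unnecessary. Let
\[
  E^*=\{x\in E : \cp(B\cap E,E)<\infty \text{ for some open ball } B\ni x\}.
\]

\begin{thm} \label{thm-rel}
Let $1\le p<\infty$ and suppose that every function in $\Np(X)$ is
quasicontinuous. Then for each $A\subset E$,
\[
  \cpvar(A,E)=\begin{cases}
      \cp(A,E), & \text{if } A\subset E^*,\\
      \infty, & \text{otherwise.}
  \end{cases}
\]
\end{thm}

\begin{proof}
If $x\in A\setm E^*$, then each relatively open $G\supset A$ contains $B\cap E$
for some ball $B\ni x$, and so $\cp(G,E)=\infty$.

Let now $A\subset E^*$. We need to show that $\cpvar(A,E)\le\cp(A,E)$, and may
suppose that $A\ne\varnothing$ and $\cp(A,E)<\infty$.
By separability, $A$ is covered by a sequence of balls $B_i$ for which there are
$\eta_i\in\Np_0(E)$ with $\chi_{B_i\cap E}\le\eta_i\le1$. Put
\[
   \eta=\sum_{i=1}^\infty c_i\eta_i,
   \quad\text{where } c_i=\frac{2^{-i}}{1+\|\eta_i\|}.
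\]
Then $0\le\eta\le1$, and $\eta\in\Np_0(E)$ by Lemma~\ref{lem-sum}.

Take $u$, $V_j$ and $v_j$ as in the proof of Theorem~\ref{thm-outer}.
Since $\sum_j v_j\in L^p(X)$, we have $v_j\to0$ a.e. The Leibniz rule and
dominated convergence give
\[
   \|\eta v_j\|\le2\|v_j\|+\|v_jg_\eta\|_p\to0 \quad\text{as } j\to\infty.
\]
After passing to a subsequence we have $\|\eta v_j\|<2^{-j}$, so that
$\varphi=\sum_j j\eta v_j\in\Np_0(E)$.

For $\eps>0$ let again $w=(1+\eps)u+\eps\varphi$. Given $x\in A\cap B_i$, choose
$j$ with $\eps jc_i>1$ and let $F$ be the closed set in \eqref{eq-F}.
Then $U=(B_i\cap E)\setm F$ is a relatively open neighbourhood of $x$.
We have $w\ge\eps jc_i>1$ on $U\cap V_j$ and $w\ge(1+\eps)u>1$ on $U\setm V_j$.
Hence the interior $G$ of $\{w\ge1\}$ relative to $E$ contains $A$, and it
satisfies \eqref{eq-final}. Let $\eps\to0$ and take the infimum over $u$.
\end{proof}

\end{document}
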